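# Sizes of sumsets: the sharp threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $hA$ be the $h$-fold sumset of $A$, and let $[a,b]$ denote an interval of integers. Nathanson [N] asked for a description of
$$\mathcal R(h,k)=\{|hA| : A\subset\mathbb Z,\ |A|=k\}.$$
Its least and greatest elements are $m_0=hk-h+1$ and $N=\binom{h+k-1}{h}$. Put
$$\Delta_{h,k}=\bigcup_{\ell=0}^{\min(h,k)-3}[\,m_0+\ell h+1,\ m_0+\ell h+h-2-\ell\,].$$

**Known results.** Extending work of Tang–Xing and Schinina, Rajagopal [R] proved that $\mathcal R(h,k)\cap\Delta_{h,k}=\emptyset$ for all $h,k$. The main theorem of [R] is that
$$\mathcal R(h,k)=[m_0,N]\setminus\Delta_{h,k}\tag{1}$$
for $k>k_h$, where one may take $k_h=2^{20h^2}$. Rajagopal conjectured (1) for all $k>h$, and asked for an exponential or polynomial bound on $k_h$.

The conjecture is known for $h\le2$ (Erdős–Szemerédi; see [N]), for $h=3$ [R], and by computation for $h+k\le13$ [GMLD]. Formula (1) fails when $3\le k\le h-2$ [R, §5.2].

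In the opposite regime, with $k\ge4$ fixed and $h\to\infty$, Shin [S] proved that $|\mathcal R(h,k)|=h^{k-1+o(1)}$. Shin obtained positive density in $[m_0,N]$ for $k=4$, but not for $k\ge5$.

**New results.**

**Theorem 1.** *Formula (1) holds if $k\ge\max(h-1,10^{14})$. It also holds if $k\ge10^6h$.*

Thus Rajagopal's conjecture holds for all but finitely many pairs $(h,k)$. For $k\ge10^{14}$, formula (1) holds **if and only if** $k\ge h-1$. In particular, the optimal threshold is exactly $k_h=h-2$ for every $h>10^{14}$. We do not settle the finitely many pairs with $4\le h<k<\min(10^6h,10^{14})$.

The second theorem shows that, apart from an initial segment, the threshold need not depend on $h$.

**Theorem 2.** *There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $h\ge1$,*
$$\Big[h(k+2h),\ \binom{h+k-1}{h}\Big]\subseteq\mathcal R(h,k).$$

So fewer than $2h^2+h$ integers of $[m_0,N]$ are missing. For fixed $k\ge k_0$ this sharpens Shin's estimate to $|\mathcal R(h,k)|=\binom{h+k-1}{k-1}-O_k(h^2)$.

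For very large $h$, the proof of Theorem 2 uses the following solution of Waring's problem for binomial coefficients. Theorem 1 does not use it.

**Nechaev's theorem** [Ne]. *There is an absolute constant $C_0$ such that, for every $m\ge2$, every positive integer is a sum of at most $C_0m\log m$ numbers of the form $\binom{i+m}{m}$ with $i\ge0$.*

**Method.** We start with a set whose sumset is too large and greedily impose additive relations until the size is correct. From [R] we take disjoint unions, their generating functions, geometric progressions as components, and the use of interval-filling sets for small sizes. The main new ingredient is Lemma 5. After a single outlay of $2B$ points, every three further points supply $B$ relations whose degrees can be chosen independently.

Both theorems are known for $h\le3$, so we assume $h\ge4$. Logarithms are natural.

## 2. Imposing relations

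We may work with finite subsets of any $\mathbb Z^m$, since a generic linear map to $\mathbb Z$ is injective on $A$ and on $hA$. Put $|0A|=1$, put $|jA|=0$ for $j<0$, and let $F_A(z)=\sum_j|jA|z^j$.

As in [R], define $A\sqcup A'=(A,0,1,0)\cup(0,A',0,1)$. The last two coordinates record how many summands come from each part, so $F_{A\sqcup A'}=F_AF_{A'}$. A singleton contributes the factor $1/(1-z)$.

We count sums by the standard monomial method (cf. [NR]). Give each element of a set $G$ a variable. A monomial then has a degree and a *value*, namely the corresponding sum. Fix a total order on monomials compatible with multiplication. Call a monomial *reducible* if a smaller one has the same degree and value. The set $I_G$ of reducible monomials is closed under taking multiples, and $|jG|$ is the number of irreducible monomials of degree $j$.

**Lemma 3.** *Let $w_j=|jG|$ and $j\ge1$. Then $w_j\le\big(1+\frac{|G|-1}{j}\big)w_{j-1}$. If $G$ has $f\ge1$ singleton components, then $w_j\ge\big(1+\frac{f-1}{j}\big)w_{j-1}$.*

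*Proof.* The number $jw_j$ is the sum of all exponents in all irreducible monomials of degree $j$. If such a monomial contains $x_i$, it equals $vx_i$ with $v$ irreducible. Hence
$$jw_j\le\sum_v\sum_i(\deg_{x_i}v+1)=(j-1+|G|)w_{j-1}.$$
The lower bound holds for the coefficients of each $z^i/(1-z)^f$, and $F_G$ is a nonnegative combination of these series. ∎

Suppose $A$ is the disjoint union of a nonempty set $A'$ and $|G|$ singletons, and let $w_j=|jA|$. To *insert* $G$ is to replace $A$ by $A'\sqcup G$. This preserves cardinality, and we say that it *costs* $|G|$ points. For a set $I$ of monomials in the variables of $G$, put
$$\mu_i(I)=\sum_{u\in I}|(i-\deg u)A'|.$$
The insertion lowers $w_i$ by $\mu_i(I_G)$, which we call the *loss in degree $i$*. The multiples of a single monomial $u$ have $\mu_i$-measure $w_{i-\deg u}$.

Throughout, $n$ is the target size, $w_j$ refers to the current set, and $R=w_h-n$ is the *excess*. We always keep $R\ge0$. The *level* is the integer $j\ge-1$ with $w_j\le R<w_{j+1}$, so level $-1$ means $R=0$. Since $\mu_i(I_G)$ is nondecreasing in $i$,
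$$\text{an insertion never decreases } w_i-R\text{ for } i\le h.\tag{2}$$
In particular, insertions never raise the level.

Our first component is an affine copy of a geometric progression, or an arithmetic progression when $d=2$.

**Lemma 4.** *Let $d,\ell\ge2$ and $q=\binom\ell2$. Put $a_0=0$, $a_{i+1}=(d-1)a_i+1$ and $T_{d,\ell}=\{a_0,\dots,a_\ell\}$. On inserting $T_{d,\ell}$, the loss in any degree $j$ lies between*
$$q\big(w_{j-d}-(\ell-2)w_{j-d-1}\big)\quad\text{and}\quad qw_{j-d}.$$
*In particular, inserting $T_{d,2}=\{0,1,d\}$ multiplies the series by $1-z^d$.*

*Proof.* Compare monomials by the exponents of $x_\ell,x_{\ell-1},\dots$ in turn, a larger exponent giving a smaller monomial. For $1\le p\le i<\ell$, the identity
$$(d-1)a_i+a_p=a_{i+1}+(d-1)a_{p-1}$$
shows that $x_i^{d-1}x_p$ is reducible.

Take a monomial divisible by none of these $q$ monomials. By induction on $i<\ell$, its part in $x_0,\dots,x_i$ has value less than $a_{i+1}$. Indeed, for $i\ge1$, either $x_i$ has exponent at most $d-2$, or it has exponent $d-1$ and $x_1,\dots,x_{i-1}$ are absent. Such a monomial is therefore determined by its value and degree, by successive division. So our $q$ monomials generate $I_{T_{d,\ell}}$, which gives the upper bound.

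For the lower bound, consider for each $(i,p)$ the monomials $x_i^{d-1}x_pu$, where $u$ involves no $x_t$ with $t\in[1,\ell-1]\setminus\{p\}$. These $q$ families are disjoint. Each has measure at least $w_{j-d}-(\ell-2)w_{j-d-1}$. ∎

### A hub with legs

Fix integers $B\ge1$ and $D>g\ge1$. Work in a free abelian group with basis $W,X_1,\dots,X_B,U_1,V_1,U_2,V_2,\dots$. The *hub* consists of the $2B$ points
$$X_p,\qquad Y_p=W-(D-1)X_p\qquad(1\le p\le B).$$
A *leg* is specified by integers $E,c_1,\dots,c_B$ satisfying
$$E\ge D+g,\qquad c_p\ge0,\qquad \sum_pc_p\le g.\tag{3}$$
Put $a=E-1-\sum_pc_p$ and $b=E-D$. Both are at least $g$. If this is the $\lambda$-th leg, it consists of the three points
$$U_\lambda,\qquad V_\lambda,\qquad Z_\lambda=W-\sum_pc_pX_p-aU_\lambda+bV_\lambda .$$
Different legs may have different parameters. The hub and its legs form a single component $H$, and each new leg replaces three singletons.

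Let $\tilde w_j$ be the sumset sizes of the set obtained by replacing all of $H$ by singletons. Then $w_j\le\tilde w_j$, and adding legs does not change $\tilde w_j$.

**Lemma 5.** *(a) Inserting the hub loses at most $B\tilde w_{h-D}$ in degree $h$.*

*(b) Add a leg with parameters (3), let $H$ be the resulting component, and put $j=h-E$. The loss in degree $h$ differs from*
$$\sum_{p:\,c_p>0}\tilde w_{j+c_p}$$
*by at most $|H|\,\tilde w_j$.*

*Proof.* Suppose there are $\Lambda$ legs, and denote variables by the corresponding lower-case letters. An integer linear relation $\nu$ among the points is determined by its coefficients $\alpha_p$ at $Y_p$ and $\beta_\lambda$ at $Z_\lambda$. These are subject only to $\sum\alpha_p+\sum\beta_\lambda=0$. The other coefficients are
$$\nu(X_p)=(D-1)\alpha_p+\sum_\lambda c_{\lambda p}\beta_\lambda,\qquad \nu(U_\lambda)=a_\lambda\beta_\lambda,\qquad \nu(V_\lambda)=-b_\lambda\beta_\lambda .$$
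All relations preserve degree, because the homomorphism sending $W$ to $D$ and the other basis vectors to $1$ sends every point to $1$.

Use a lexicographic order in which $z_\Lambda$, if present, is the greatest variable. Call $\nu$ positive if its first nonzero coefficient is positive, and write $\nu^+$ for the monomial given by its positive coefficients. Then $I_H$ is generated by the $\nu^+$ with $\nu$ positive.

If $\Lambda=0$, every nonzero relation has some $\alpha_p>0$, so $y_px_p^{D-1}$ divides $\nu^+$. This proves (a).

For (b), the loss is $\mu_h(I_H\setminus I')$, where $I'$ is generated by the $\nu^+$ with $\nu$ positive and $\beta_\Lambda=0$. Each generator of $I'$ is divisible by the $g$-th power of some $x_p$, or of some $u_\lambda$ or $v_\lambda$ with $\lambda<\Lambda$. This holds because either some $\beta_\lambda\ne0$, or all $\beta_\lambda$ vanish and some $\alpha_p>0$.

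Put $m=z_\Lambda u_\Lambda^{a}$. Let $J$ be generated by the $B$ monomials $m\prod_{q\ne p}x_q^{c_q}$. Let $\mathcal E$ be generated by the monomials $m\xi^g$, where $\xi$ runs over all the $x_p,u_\lambda,v_\lambda$. By the previous paragraph, $J\cap I'\subseteq\mathcal E$.

Now consider a relation with $\beta_\Lambda\ge1$.

- If $\beta_\Lambda\ge2$, or another $\beta_\lambda$ is nonzero, then $\nu^+\in\mathcal E$.
- Otherwise, if some $\alpha_p>0$, then $\nu(X_p)\ge D-1\ge g$, and again $\nu^+\in\mathcal E$.
- Otherwise one $\alpha_p$ equals $-1$ and the rest vanish. Since $c_p\le D-1$, we get $\nu^+=m\prod_{q\ne p}x_q^{c_q}$. Every $p$ occurs in this way.

Hence $I_H\setminus I'$ and $J$ agree outside $\mathcal E$. The generators of $\mathcal E$ have degree at least $E$, so $\mu_h(\mathcal E)\le(B+2\Lambda)\tilde w_j$.

Any two generators of $J$ with different indices have the same least common multiple $m\prod_qx_q^{c_q}$, of degree $E$. Therefore
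$$\mu_h(J)=\tilde w_j+\sum_p(\tilde w_{j+c_p}-\tilde w_j).$$
This differs from the stated sum by at most $B\tilde w_j$. Since $|H|=2B+3\Lambda$, part (b) follows. ∎

## 3. Large sizes

For $2\le r\le k$, let $A_r$ be the disjoint union of $[0,k-r+1]$ and $r-2$ singletons. Then
$$|A_r|=k,\qquad F_{A_r}(z)=\frac{1+(k-r)z}{(1-z)^r}.\tag{4}$$

**Proposition 6.** *Let $k/16\le r\le k$ and $2\le h'\le h$. Suppose that $0\le|hA_r|-n<|(h'-1)A_r|$, and that*
$$\text{(i) } r\ge62500\,h\qquad\text{or}\qquad\text{(ii) }\sqrt r\ge50000(17+\log h').$$
*Then $n\in\mathcal R(h,k)$.*

We start from $A_r$ and will spend at most $0.23r$ points in total. Within this budget, every set we meet has series $(1+(k-r)z)V(z)$, where $V$ is the series of an $r$-element set with at least $3r/4+1$ singleton components. Put $y_0=16r$, and $y_j=r/j$ for $j\ge1$. Lemma 3 applied to $V$, together with $w_1=k$, gives
$$w_{j+1}\le(1+y_j)w_j\quad(j\ge0),\qquad w_j\ge\big(1+\tfrac34y_j\big)w_{j-1}\quad(j\ge1).\tag{5}$$
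The same bounds hold for $\tilde w$.

**Lemma 7.** *Within this budget, a level $j\in[0,h-2]$ can be lowered at a cost of at most $13\sqrt{y_j}+9$.*

*Proof.* Fix $j$. Put $y=y_j$, $d=h-j\ge2$, $\rho=(1+3y/4)^{-1}$ and $x=R/w_j$. Initially $x\le1+y$, and we must reach $x<1$. By (5), we always have $w_{j-1}\le\rho w_j$ and $w_{j-d}\le\rho^2w_j$.

A *simple move* inserts $\{0,1,d\}$, which lowers $R$ by exactly $w_j$. If $1\le x\le1+y$, the new value of $x$ satisfies
$$0\le x'\le\frac{x-1}{1-\rho^2}\le x-1+\frac{2}{3+y}.\tag{6}$$
So the number of simple moves needed to reach $x<1$ is at most $1+(x-1)\frac{3+y}{1+y}\le x+2$. If $y\le16$, they cost at most $3y+9\le12\sqrt y+9$.

If $y>16$, first insert $T_{d,\ell}$, where $\ell$ is maximal with $q=\binom\ell2\le x$. Then
$$x-q<\ell\le\sqrt{2y}+1,\qquad q\rho\le\tfrac43,\qquad q\rho^2\le\tfrac19.$$
By Lemma 4,
$$0\le x'\le\frac{x-q+(\ell-2)q\rho}{1-q\rho^2}\le\frac{21}{8}\ell-3\le y.$$
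Finish with simple moves. The total cost is at most $\ell+1+3(x'+2)\le9\ell\le13\sqrt y+9$. ∎

Consequently, descending through at most $t$ levels costs at most
$$52\sqrt r+26\sqrt{rt}+9t.\tag{7}$$

*Proof of Proposition 6.* We may assume $R\ge1$. Let $j_0\le h'-2$ be the initial level. In case (i), the bound (7) with $t=h$ is at most $52\sqrt{rh}+9h\le0.21r$, so we can descend to $R=0$.

In case (ii), put
$$B=\lfloor\sqrt r/1600\rfloor,\quad \sigma=\lfloor j_0/r\rfloor+1,\quad L=2B\sigma,\quad g=BL,\quad \varepsilon=(4/7)^{2B}.$$
Then $B\ge550$ and $B-1\ge30(17+\log h')$. We have $\varepsilon\le e^{-1.11B}$, and $34\cdot1600^4(B+1)^4\le e^{0.11B}$ for $B\ge550$. Hence
$$34r^2\varepsilon\le e^{-B}.\tag{8}$$
Since $j_0<\sigma r$ and $(1+\frac3{4\sigma})^\sigma\ge\frac74$, the lower bound in (5) gives
$$w_{i-L}\le\varepsilon w_i\qquad(i\le j_0)\tag{9}$$
at every stage, and likewise for $\tilde w$.

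**Step 1: insert the hub.** Take $D=h-j_0+g$. By Lemma 5(a) and (9), the loss is at most $Bw_{j_0-g}\le w_{j_0}\le R$. By (2), the level remains at most $j_0$.

**Step 2: reach $R=0$ or a level at most $j_0-2g$.** We show that this costs at most $0.12r$. If $\sigma\le13$, then $2g\le52r/1600^2$, and (7) gives the claim.

Suppose $\sigma\ge14$. While the level $j$ exceeds $j_0-2g$, we have $j\ge0.9\sigma r$, so $y_j\le1/12$. By (6), one simple move leaves $R\le\frac34w_j$. Put $t=\lfloor\sigma/6\rfloor$. Then $j-t\ge\frac56\sigma r$, so (5) gives $w_j/w_{j-t}\le e^{1/5}<4/3$. Thus each move lowers the level by more than $\sigma/6$. At most $24B^2+1$ moves are needed, and they cost less than $0.12r$.

**Step 3: finish with legs.** From now on $\tilde w$ is fixed. For an integer $t\ge1$, let $\omega(t)$ be the largest $\tilde w_i$ not exceeding $t$. Define
$$\Phi(R)=\sum_{t=1}^R\frac1{\omega(t)}.$$
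By (5), at the start of this step,
$$\Phi(R)\le\sum_{i=0}^{h'-2}\frac{\tilde w_{i+1}-\tilde w_i}{\tilde w_i}\le r(17+\log h').$$
Since $\omega$ is nondecreasing and $\omega(t)\le t$, we also have
$$\Phi(R-\omega(R))\le\Phi(R)-1,\qquad \Phi(R)-\Phi(R')\ge\log\frac{R}{2R'}\quad(1\le R'\le R).\tag{10}$$

We claim that, when $R\ge1$, one leg either achieves $R=0$ or lowers $\Phi$ by at least $B-1$.

Write $\omega(R)=\tilde w_i$. By Step 2 and $w\le\tilde w$, we have $i\le j_0-2g$. Put $j=i-L$, $E=h-j$ and $\delta=r\tilde w_j$. Then $E\ge D+g$, and (9) gives $\delta\le r\varepsilon R\le R$.

Start with $R_0=R-\delta$. Define $R_{p+1}=R_p-\omega(R_p)$ as long as $p<B$, $R_p\ge1$ and $\omega(R_p)>2\delta$. Suppose this stops at $R_s$. Each subtracted number has the form $\omega(R_{p-1})=\tilde w_{j+c_p}$ with $1\le c_p\le L$. Put $c_p=0$ for $p>s$. These parameters satisfy (3). By Lemma 5(b), adding this leg leaves an excess $R'$ with
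$$0\le R_s\le R'\le R_s+2\delta.$$

If $s=B$, then $R'\le R_{B-1}$, and the first part of (10) proves the claim.

If $s<B$, then $R_s=0$ or $\omega(R_s)\le2\delta$. Consecutive positive terms of $\tilde w$ have ratio at most $16r$, so $R_s\le32r\delta$. By (8),
$$R'\le34r\delta\le34r^2\varepsilon R\le e^{-B}R.$$
Either $R'=0$, or the second part of (10) proves the claim.

Hence at most $1+r/30$ legs achieve $R=0$. The total cost is at most $2B+0.12r+3+0.1r\le0.23r$, as promised. ∎

## 4. Small sizes

In this section $k\ge2000$. Put
$$s=\Big\lfloor\frac{k-5}2\Big\rfloor,\qquad b=1+\Big\lfloor\frac{\max(h,s)}{\min(h,s)}\Big\rfloor,\qquad Q=b^{\min(h,s)}.$$
Write $n=hd+1-\gamma$ with $0\le\gamma<h$. Call $n$ *admissible* if
$$d\ge k-1+\gamma\qquad\text{and}\qquad d\ge\lceil3\gamma/2\rceil+2.$$
Every $n\ge h(k+2h)$ is admissible.

**Lemma 8.** *Every admissible $n\le h(Q-1)+1$ lies in $\mathcal R(h,k)$.*

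*Proof.* Put $C=\lceil3\gamma/2\rceil$ and $u=d-C$, so that $2\le u<Q$. We first construct $S\subseteq[0,u]$ with $hS=[0,hu]$, $\{0,1,2\}\subseteq S$ and $|S|\le k-2$.

Choose $t$ with $b^t\le u<b^{t+1}$. Put $e_i=b-1$ for $0\le i<t$, and $e_t=\lfloor u/b^t\rfloor$. The $t+1\le\min(h,s)$ progressions $\{0,b^i,\dots,e_ib^i\}$ lie in $[0,u]$. Their sum is an interval $[0,M]$ with $M\ge u$.

If $s<h$, replace the $i$-th progression by $e_i$ copies of $\{0,b^i\}$. In either case, after padding with copies of $\{0\}$, we have exactly $h$ progressions $P_1,\dots,P_h$ with sum $[0,M]$, whose union has at most $s$ nonzero elements. Let
$$S=\{2\}\cup\bigcup_i\big(P_i\cup(u-P_i)\big).$$
Then $|S|\le2s+3\le k-2$. Since $u-P_i$ is a translate of $P_i$, the set $hS$ contains
$$[0,M]+\sum_{i\le j}(u-\max P_i)\qquad(0\le j\le h).$$
Consecutive intervals overlap, the first starts at $0$, and the last ends at $hu$. So $hS=[0,hu]$, which also forces $0,1\in S$.

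The semigroup $\Gamma=\{0,3,6,\dots\}\cup[C,\infty)$ omits exactly $\gamma$ nonnegative integers. Let $A^*=\{0,3\}\cup(C+S)\subseteq\Gamma\cap[0,d]$. The set $hA^*$ contains $0,3,\dots,3h$ and $[hC,hd]$. For $1\le i<h$ it also contains
$$i(C+[0,2])+(h-i)\{0,3\}=[iC,\ iC+3h-i].$$
Since $C\le2h$, it follows that $hA^*=\Gamma\cap[0,hd]$, which has $n$ elements.

Finally, $|A^*|\le k\le d+1-\gamma=|\Gamma\cap[0,d]|$. Enlarge $A^*$ to $k$ elements inside $\Gamma\cap[0,d]$. This does not change its $h$-fold sumset. ∎

**Lemma 9.** *If $r_0=\lfloor k/16\rfloor$, then $|hA_{r_0}|\le h(Q-1)$.*

*Proof.* Put $K=\binom{h+r_0-1}{h}$. By (4), $|hA_{r_0}|\le(kh/r_0)K\le17hK$, so it suffices to prove $K\le Q/18$. Since $r_0-1\le s/8$, the binomial theorem gives
$$K\le(1+x)^h(1+1/x)^{s/8}\qquad(x>0).$$

If $s<h$, then $h<bs$. Taking $x=1/(8b)$ gives $K\le(e(8b+1))^{s/8}\le(0.9b)^s\le Q/18$.

If $s\ge h$, then $s<bh$. Taking $x=b/8$ gives $K\le\theta_b^hQ$, where $\theta_b=\frac18(1+8/b)^{1+b/8}$ decreases with $b$. For $b\ge16$ we get $\theta_b^h\le(27/64)^4<1/18$. For $2\le b\le15$ we have $h>s/15>60$ and $\theta_b<0.94$, so again $\theta_b^h<1/18$. ∎

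## 5. Proof of Theorem 1

**Proposition 10.** *If $k\ge10^6h$ or $k\ge4\cdot10^{10}(17+\log h)^2$, then every admissible $n\le N$ lies in $\mathcal R(h,k)$.*

*Proof.* By Lemmas 8 and 9, we may assume $n>|hA_{r_0}|$. Since $|hA_k|=N$, there is an $r>k/16$ with $|hA_{r-1}|<n\le|hA_r|$. By (4),
$$F_{A_r}-F_{A_{r-1}}=\frac{(k-r+1)z^2}{(1-z)^r},$$
and the coefficient of $z^h$ here is at most $|(h-1)A_r|$. Now apply Proposition 6 with $h'=h$. ∎

Under either hypothesis of Theorem 1, we have $h\le k+1$ and Proposition 10 applies. For the first hypothesis, this uses $k\ge4\cdot10^{10}(17+\log(k+1))^2$, which holds for all $k\ge10^{14}$.

The inclusion $\subseteq$ in (1) is [R, Theorem 1.3]. For the converse, take $n\in[m_0,N]\setminus\Delta_{h,k}$. Write $n=m_0+th-\gamma$ with $t\ge0$ and $0\le\gamma<h$, so that $d=k-1+t$.

If $\gamma\le t$, then $n$ is admissible, because $\gamma\le k$.

If $\gamma>t$, then $t\ge1$. With $\ell=t-1\le h-3$, we have
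$$m_0+\ell h+1\le n\le m_0+\ell h+h-2-\ell .$$
Since $n\notin\Delta_{h,k}$, we must have $\ell>k-3$. This forces $h=k+1$, $t=k-1$ and $\gamma=k$, so $n=h(2k-2)+1-k$. This size is attained by $A=\{0\}\cup[k,2k-2]$, since $hA$ is $[0,h(2k-2)]$ with $[1,k-1]\cup\{2k-1\}$ removed. ∎

## 6. Proof of Theorem 2

Let $k$ exceed a sufficiently large absolute constant. Proposition 10 covers $h<k^{101}$, so assume $h\ge k^{101}$. Then $Q\ge(h/s)^s\ge h^{0.42k}$. By Lemma 8, we may assume $h^{0.42k}<n\le N$.

Start with $k$ singletons. This set has the same series as $A_k$. Let $j_0\le h-1$ be the initial level. If $j_0<k^{100}$, apply Proposition 6(ii) with $r=k$ and $h'=k^{101}$. Otherwise put
$$B=\lfloor k/100\rfloor,\quad L=\lceil(j_0+2)/k\rceil,\quad g=BL,\quad D=h-g,\quad d=\lceil h^{1/10}\rceil.$$
Then $L\ge k^{99}$, $g\le j_0/3$ and $D>g$. The four steps below cost at most $5B+2k/3+2+k/30\le k-2$ points, so at least two singletons always remain.

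**Step 1: insert the hub.** By Lemma 3,
$$w_{j_0}/w_g\ge\Big(1+\frac{k-1}{j_0}\Big)^{j_0-g}\ge\tfrac23(k-1)\ge B.$$
So the loss is at most $Bw_g\le w_{j_0}\le R$.

**Step 2: insert a geometric progression.** By base-$d$ expansion, as in [R], the set $G_t=\{0,1,d,\dots,d^t\}$ has series $(1-z^d)^t/(1-z)^{t+2}$. Inserting it multiplies the current series by $(1-z^d)^t$.

For $t=0$ this changes nothing. For $t=\lfloor2k/3\rfloor$ it would give
$$w_h\le d^t\binom{h+k-t-1}{h}\le h^{t/9+k-t}\le h^{0.42k}<n.$$
So there is a $t<\lfloor2k/3\rfloor$ for which $G_t$ leaves $w_h\ge n$ but $G_{t+1}$ does not. Insert this $G_t$. Then $0\le R<w_{h-d}$. By (2), the new level $j_1$ is at most $\min(j_0,h-d-1)$.

**Step 3: bring the level below $L$.** While the level $j$ is at least $L$, insert $\{0,1,h-j\}$. Note that $h-j>d$. By Lemma 3, each such move multiplies $R$ by at most $k/L$.

To count the moves, suppose $j_1\ge L$, and let $R_1$ be the excess at the start of this step. At that time, Lemma 3 gives
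$$w_{j_1+2}-R\ge w_{j_1+2}-w_{j_1+1}\ge\frac{w_{j_1+1}}{j_1+2}\ge\frac{R_1}{kL}.$$
By (2), we have $w_{j_1+2}\ge R_1/(kL)$ throughout the step. Lemma 3 also gives $w_{j_1+2}/w_L\le((j_1+2)/L)^k\le k^k$. Hence $w_L\ge R_1/(k^{k+1}L)$ throughout.

If the level is still at least $L$ after $u$ moves, it follows that $(L/k)^{u-1}\le k^{k+2}$, so $98(u-1)\le k+2$. This step therefore costs at most $k/30$.

**Step 4: finish with legs.** Use legs with $E=h+1$ and $0\le c_p\le L$. These satisfy (3). Since $\tilde w_{-1}=0$, Lemma 5(b) is now exact. With at most $B$ legs we can therefore subtract from $R$ any sum of at most $B^2$ terms from $\tilde w_0,\dots,\tilde w_{L-1}$, repetitions allowed. As $R<w_L\le\tilde w_L$, it suffices to write $R$ as a sum of at most $B^2$ terms of the sequence $\tilde w$.

Steps 2 and 3 only introduced factors $1-z^{d'}$ with $d'\ge d$. Hence
$$\tilde w_i=\binom{i+k-1}{k-1}\qquad(0\le i<d).$$
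Starting from $R$, subtract the largest possible term of $\tilde w$ as long as the remainder is at least $\tilde w_{d-1}$. By Lemma 3, each subtraction multiplies the remainder by at most $k/d\le h^{-1/20}$. Since $R\le h^k$, at most $20k+1$ terms are used.

By Nechaev's theorem, what remains is a sum of at most $C_0k\log k$ numbers $\binom{i+k-1}{k-1}$. Each is less than $\tilde w_{d-1}$, so each has $i<d$ and equals $\tilde w_i$. For large $k$ we have $20k+1+C_0k\log k\le B^2$. Thus we reach $R=0$. ∎
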